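\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\title{A short classical proof of Lecomte's separation theorem for countable unions of Borel rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bS}[1]{{\bf\Sigma}^0_{#1}}
\newcommand{\bP}[1]{{\bf\Pi}^0_{#1}}
\newcommand{\rect}{(\bS{1}\times\bS{\xi})_\sigma}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}{\mathrm{proj}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lemm}{Lemma}[subsection]
\newtheorem{defin}[lemm]{Definition}

\begin{document}

\maketitle

\noindent{\bf Abstract.} Lecomte found, for each countable ordinal $\xi\geq 1$, a least obstruction to the separation of two analytic relations by a countable union of $\bS{1}\times\bS{\xi}$ sets. We prove his theorem with one closed game and an elementary lemma on trees, using neither effective descriptive set theory nor the Debs-Saint Raymond representation theorem. His dichotomy for $\bP{1}\times\bP{\xi}$ sets follows without a second construction.\medskip

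\noindent{\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 54H05

\noindent{\it Keywords and phrases.} Borel class, Borel rectangle, closed game, true stage

\section{Introduction}

Our notation is that of [K]. The results discussed here originate in the $\mathbb{G}_0$-dichotomy of Kechris, Solecki and Todor\v cevi\'c [K-S-T]: among the analytic relations with no countable Borel coloring, there is a least one under continuous homomorphism. For separation problems, the comparison is made as follows.\medskip

\noindent{\bf Notation.} Let $A,B\subseteq X\times Y$ and $A',B'\subseteq X'\times Y'$, the four spaces being Polish. We write
$$(X',Y',A',B')\leq(X,Y,A,B)$$
if there are continuous maps $f:X'\to X$ and $g:Y'\to Y$ such that $f\times g$ sends $A'$ into $A$ and $B'$ into $B$. A set {\bf separates} $A$ from $B$ if it contains $A$ and misses $B$. A $\rect$ set is a countable union of products $U\times S$ with $U$ open and $S\in\bS{\xi}$.\medskip

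Lecomte [L1] deduced from the $\mathbb{G}_0$-dichotomy that there is a $\leq$-least obstruction to separation by a countable union of Borel rectangles. Bounding the complexity of the sides makes the problem harder. Lecomte and Zelen\'y [L-Z] solved it for $(\bS{\xi}\times\bS{\xi})_\sigma$ sets when $\xi\leq 2$, and Zamora [Za] for $(\bS{1}\times\bS{2})_\sigma$ sets and $\bP{1}\times\bP{2}$ sets (see [G-L-T-Z] for recent work on the related coloring problem). The main theorem of [L2] covers every level in the second coordinate.

\begin{thm}\label{main} (Lecomte) For every $1\leq\xi<\omega_1$ there is a quadruple $(\bbX,\bbY,\bbA,\bbB)$, with $\bbX,\bbY$ zero-dimensional Polish and $\bbA,\bbB\subseteq\bbX\times\bbY$ disjoint and analytic, having the following property. Whenever $X,Y$ are Polish and $A,B\subseteq X\times Y$ are disjoint and analytic, exactly one of these statements is true:\smallskip

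(a) some $\rect$ set separates $A$ from $B$,\smallskip

(b) $(\bbX,\bbY,\bbA,\bbB)\leq(X,Y,A,B)$.
\end{thm}

It has a companion for a single rectangle, also from [L2].

\begin{thm}\label{second} (Lecomte) For every $1\leq\xi<\omega_1$ there is a quadruple $(\bbX',\bbY',\bbA',\bbB')$, with $\bbX',\bbY'$ zero-dimensional Polish and $\bbA',\bbB'\subseteq\bbX'\times\bbY'$ disjoint and analytic, having the following property. Whenever $X,Y$ are Polish and $A,B\subseteq X\times Y$ are disjoint and analytic, exactly one of these statements is true:\smallskip

(a) some $\bP{1}\times\bP{\xi}$ set separates $A$ from $B$,\smallskip

(b) $(\bbX',\bbY',\bbA',\bbB')\leq(X,Y,A,B)$.
\end{thm}

The proofs in [L2] are the only earlier ones that we know of. They use the representation theorem for Borel sets of [D-SR], in its successor and limit forms. They also use the Gandy-Harrington topology, Louveau's topologies and separation theorem [Lo], an effective separation theorem for unions of rectangles, and a density lemma linking these topologies to the representation. The successor and limit cases are treated separately, and each theorem has its own construction.

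The proof below needs none of these results and is the same for every $\xi$. Besides the basic closure properties of the Borel classes, it relies on three textbook facts:\smallskip

\noindent - a nonempty analytic set is a continuous image of $\omega^\omega$ (7.9 and 14.1 in [K]),

\noindent - some $\bP{\xi}$ subset of $2^\omega$ is not $\bS{\xi}$ (22.4 in [K]),

\noindent - closed games are determined (the Gale-Stewart theorem, 20.1 in [K]).\smallskip

\noindent In our game, one player tries to build $f$ and $g$. A winning strategy for the opponent gives a tree of positions for each $y\in Y$. Lemma \ref{full} thins out these trees in a way that is $\bS{\xi}$ in $y$, and the separating set is then given by an explicit formula. The same lemma, applied to trees with a single branch, shows that $\bbA$ cannot be separated from $\bbB$.

Several ideas come from earlier work. The quadruples have the same form as Lecomte's. The orders $\prec_\rho$ are a version of the tree relations of [D-SR] and of Montalb\'an's true stage relations [Mo]. Their successor step is Dekker's method of non-deficiency stages [De], used as in Section 2 of the paper [D-G-HT-T] by Day, Greenberg, Harrison-Trainor and Turetsky. Passing limit ordinals by leaving more and more levels of a tree untouched is a device found in [Ma] and [D-SR]. Closed games for separation by a $\bS{\xi}$ set in a single space are due to Louveau and Saint Raymond [Lo-SR]. The arguments closest to ours are the later game proofs of their theorem in [D-SR] and, above all, in Section 4 of [D-G-HT-T]. There too the witnesses are extended only along apparently true stages, and our sets $G^\rho_y$ are modelled on the ``correct'' sequences of that proof. Finally, the idea of passing from unions of rectangles to one rectangle is Zamora's [Za]. What we add is the game for rectangles, a self-contained lemma on trees that serves both halves of the dichotomy, and the deduction of Theorem \ref{second} at all levels.\medskip

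Section 2 is about trees and does not involve analytic sets. Sections 3 and 4 contain the proofs of Theorems \ref{main} and \ref{second} respectively.

\section{Preliminaries}

From now on we fix $1\leq\xi<\omega_1$, the ordinal $\eta$ such that $\xi=1+\eta$, and a set $P\subseteq 2^\omega$ which is $\bP{\xi}$ and not $\bS{\xi}$.

\subsection{Representation of a Borel set}

\begin{defin} A {\bf parent map} assigns to each nonempty $t\in 2^{<\omega}$ a proper initial segment $\pi(t)$ of $t$. The {\bf ancestors} of $t$ are $\pi(t),\pi(\pi(t)),\ldots,\emptyset$, and the empty sequence has none. A {\bf branch} is a sequence $\beta\in(2^{<\omega})^\omega$ such that $\beta(0)=\emptyset$ and $\pi(\beta(k+1))=\beta(k)$ for all $k$.
\end{defin}

The set $[\pi]$ of branches is closed in $(2^{<\omega})^\omega$, where $2^{<\omega}$ is discrete. So it is a zero-dimensional Polish space. The sets $N^\pi_s:=\{\beta\in[\pi]\mid s\mbox{ is a term of }\beta\}$ form a basis, and $\Pi(\beta):=\bigcup_k\beta(k)$ defines a continuous map into $2^\omega$. We are going to define a parent map for which $\Pi^{-1}(P)$ is closed.\medskip

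\noindent{\bf Notation.} Decomposing $\neg P$ repeatedly according to the definition of the Borel classes, we get countable families ${\cal S}_\rho\subseteq\bS{1+\rho}(2^\omega)$, for $\rho\leq\eta$, such that $\neg P\in{\cal S}_\eta$ and, if $\rho>0$, each member of ${\cal S}_\rho$ is a union of complements of members of $\bigcup_{\theta<\rho}{\cal S}_\theta$. Fix an injection $\rho\mapsto k_\rho$ from $\eta$ into $\omega$. For $\rho<\eta$, list ${\cal S}_\rho\cup\{2^\omega\}$ as $(S^\rho_n)_{n\in\omega}$, in such a way that $S^\rho_n=2^\omega$ for all $n\leq k_\rho$ and for infinitely many other $n$.

We define parent maps $\pi_\rho$ by induction on $\rho\leq\eta$. Once $\pi_\rho$ is known, we speak of $\rho$-ancestors and $\rho$-branches. We write $s\prec_\rho t$ if $s$ is a $\rho$-ancestor of $t$, and $s\preceq_\rho t$ if equality is allowed. We set $[t]_\rho:=\Pi[N^{\pi_\rho}_t]$. If $\rho<\eta$, the {\bf label} of $t$ is defined, by induction on $|t|$, as
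$$c_\rho(t):=\min\{n\in\omega\mid[t]_\rho\subseteq S^\rho_n\mbox{ and }n\neq c_\rho(s)\mbox{ for all }s\prec_\rho t\}.$$
So $t$ announces the first set of the list that it guarantees and that its ancestors have not announced. For $t\neq\emptyset$, let
$$\begin{array}{rcl}
\pi_0(t)&:=&t\mbox{ without its last bit},\\[2pt]
\pi_{\rho+1}(t)&:=&\mbox{the longest }s\prec_\rho t\mbox{ such that }c_\rho(s)<c_\rho(t),\\[2pt]
\pi_\lambda(t)&:=&\mbox{the shortest of the }\pi_\rho(t)\mbox{ for }\rho<\lambda\mbox{, if }\lambda\mbox{ is a limit}.
\end{array}$$
The second line makes sense because $c_\rho(\emptyset)=0<c_\rho(t)$.

\begin{lemm}\label{basic} (a) If $\rho<\eta$ and $s\prec_\rho t$, then $c_\rho(s)\neq c_\rho(t)$. If moreover $s$ has at most $k_\rho$ $\rho$-ancestors, then $c_\rho(s)<c_\rho(t)$.\smallskip

(b) If $s\prec_{\rho+1}u$ and $s\prec_\rho t\preceq_\rho u$, then $c_\rho(s)<c_\rho(t)$.\smallskip

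(c) If $\theta\leq\rho$ and $s\prec_\rho t$, then $s\prec_\theta t$. If $\lambda$ is a limit and $t\neq\emptyset$, then $\pi_\lambda(t)=\pi_\rho(t)$ for all large enough $\rho<\lambda$.
\end{lemm}

\begin{proof} (a) The first assertion is part of the definition. If $s$ has $h\leq k_\rho$ $\rho$-ancestors, then these ancestors and $s$ are labelled $0,\ldots,h$ in this order, so that $c_\rho(t)>h$.

(b) If $s=\pi_{\rho+1}(u)$, then $c_\rho(s)<c_\rho(u)\leq c_\rho(t)$. The general case follows by iteration.

(c) We argue by induction. The successor step holds since $\pi_{\rho+1}(t)\prec_\rho t$. At a limit $\lambda$, the induction hypothesis shows that the length of $\pi_\rho(t)$ is non-increasing for $\rho<\lambda$. So $\pi_\rho(t)$ is eventually equal to $\pi_\lambda(t)$, and $\pi_\lambda(t)\prec_\theta t$ for every $\theta<\lambda$.
\end{proof}

By (c), if $\theta\leq\rho$, then each $\rho$-branch is a subsequence of a $\theta$-branch. Hence $[t]_\rho\subseteq[t]_\theta\subseteq[s]_\theta$ whenever $s\preceq_\theta t$.

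\begin{lemm}\label{open} Let $\rho\leq\eta$, $S\in{\cal S}_\rho$, and $\beta\in[\pi_\rho]$ with $\Pi(\beta)\in S$. Then $[\beta(k)]_\rho\subseteq S$ for all large enough $k$.
\end{lemm}

\begin{proof} It suffices to find one such $k$. We argue by induction on $\rho$. If $\rho=0$, then $S$ is open and the statement is clear. Otherwise, choose $\theta<\rho$ and $n$ with $S^\theta_n\in{\cal S}_\theta$ and $\Pi(\beta)\in\neg S^\theta_n\subseteq S$. By Lemma \ref{basic}(b) and (c), $c_\theta$ is strictly increasing along every $\rho$-branch. So $t:=\beta(n+1)$ satisfies $c_\theta(t)>n$. We show that $[t]_\rho$ misses $S^\theta_n$.

Suppose that $\beta'$ is a $\rho$-branch through $t$ with $\Pi(\beta')\in S^\theta_n$. The induction hypothesis, applied to the $\theta$-branch containing $\beta'$, gives a term $u$ of $\beta'$ after $t$ with $[u]_\theta\subseteq S^\theta_n$. Since $c_\theta(u)>n$, some $s\prec_\theta u$ has $c_\theta(s)=n$. By Lemma \ref{basic}(b), $c_\theta(v)>n$ whenever $t\preceq_\theta v\preceq_\theta u$. Therefore $s\prec_\theta t$, and $\Pi(\beta)\in[t]_\rho\subseteq[s]_\theta\subseteq S^\theta_n$, a contradiction.
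\end{proof}

\subsection{Full subsets of a tree}

\noindent{\bf Notation.} Let $M$ be a countable set, and let $\sigma:M^{<\omega}\to 2^{<\omega}$ preserve inclusion and length. We lift the parent maps and the labels to $M^{<\omega}$. Namely, $\pi_\rho(q)$ is the initial segment of $q$ of length $|\pi_\rho(\sigma(q))|$, $c_\rho(q):=c_\rho(\sigma(q))$, and $\prec_\rho$ is the resulting ancestor relation. As $\sigma$ identifies the initial segments of $q$ with those of $\sigma(q)$, the three formulas for the parent maps and Lemma \ref{basic} remain valid in $M^{<\omega}$.

\begin{defin} Let $T$ be a nonempty tree on $M$, not necessarily pruned. A set $G\subseteq T$ is {\bf $\rho$-full} in $T$ if\smallskip

(i) $G$ contains $\emptyset$ and the $\rho$-ancestors of its elements,\smallskip

(ii) whenever $p\in G$, $m\in M$ and $pm\in T$, there is $q\in G$ with $pm\subseteq q$ and $\pi_\rho(q)=p$.
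\end{defin}

\begin{lemm}\label{full} Let $Y$ be a Polish space, and $(T_y)_{y\in Y}$ be nonempty trees on $M$ such that $\{y\mid p\in T_y\}$ is open for each $p$. Then there are sets $G_y$, $\eta$-full in $T_y$, such that $\{y\mid p\in G_y\}$ is $\bS{\xi}$ for each $p$.
\end{lemm}

\begin{proof} We define a decreasing sequence $(G^\rho_y)_{\rho\leq\eta}$, starting from $G^0_y:=T_y$ and taking intersections at limits. Given $y$, call $p$ {\bf $\rho$-safe} if $c_\rho(p)<c_\rho(q)$ for every $q\in G^\rho_y$ with $p\prec_\rho q$. We set
$$G^{\rho+1}_y:=\{q\in G^\rho_y\mid\mbox{every }p\preceq_{\rho+1}q\mbox{ is }\rho\mbox{-safe}\}.$$
The empty sequence is always safe, and the relations $\prec_\rho$ decrease. So, inductively, $G^\rho_y$ satisfies (i).\medskip

\noindent{\bf Claim.} {\it Let $\rho\leq\lambda\leq\eta$ and $\emptyset\neq q\in G^\rho_y$. Assume that $|\pi_\rho(q)|<k_\theta$ whenever $\rho\leq\theta<\lambda$. Then $q\in G^\lambda_y$ and $\pi_\lambda(q)=\pi_\rho(q)$.}\medskip

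We argue by induction on $\lambda\geq\rho$, the limit step being immediate. Let $\lambda=\theta+1>\rho$. Then $q\in G^\theta_y$ and $|\pi_\theta(q)|<k_\theta$, so each $p\preceq_\theta q$ has at most $k_\theta$ $\theta$-ancestors. By Lemma \ref{basic}(a), each such $p$ is $\theta$-safe, and $c_\theta(\pi_\theta(q))<c_\theta(q)$. Thus $q\in G^{\theta+1}_y$ and $\pi_{\theta+1}(q)=\pi_\theta(q)$.\hfill$\diamond$\medskip

We now prove, by induction on $\rho$, that $G^\rho_y$ satisfies (ii) and that each set $\{y\mid p\in G^\rho_y\}$ is $\bS{1+\rho}$. Then $G_y:=G^\eta_y$ will do. For $\rho=0$, take $q:=pm$.\medskip

\noindent{\bf Successor step.} Let $p\in G^{\rho+1}_y$ and $pm\in T_y$. By the induction hypothesis, the set
$$Q:=\{q\in G^\rho_y\mid pm\subseteq q\mbox{ and }p\prec_\rho q\}$$
is not empty. Choose $q\in Q$ with $c_\rho(q)$ least. Every $r\in G^\rho_y$ with $q\prec_\rho r$ is in $Q$, so $q$ is $\rho$-safe by Lemma \ref{basic}(a). Every $r$ with $p\prec_\rho r\prec_\rho q$ is in $Q$ by (i), so it satisfies $c_\rho(r)\geq c_\rho(q)$. On the other hand, $c_\rho(p)<c_\rho(q)$ because $p$ is $\rho$-safe. Hence $\pi_{\rho+1}(q)=p$, and therefore $q\in G^{\rho+1}_y$.

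The set of $y$ for which a given sequence is not $\rho$-safe is a countable union of sets of the form $\{y\mid r\in G^\rho_y\}$. So, for any $p$, the set $\{y\mid p\in G^{\rho+1}_y\}$ is the intersection of a $\bS{1+\rho}$ set with finitely many $\bP{1+\rho}$ sets. It is thus $\bS{1+\rho+1}$.\medskip

\noindent{\bf Limit step.} Let $\lambda$ be a limit, and $p\in M^{<\omega}$. Only finitely many $\theta$ satisfy $k_\theta\leq|p|$. So there is $\rho<\lambda$, independent of $y$, such that $|p|<k_\theta$ whenever $\rho\leq\theta<\lambda$. By the claim, $\{y\mid p\in G^\lambda_y\}=\{y\mid p\in G^\rho_y\}$. By the claim again, any $q$ witnessing (ii) for $p$ and $m$ at level $\rho$ still does so at level $\lambda$.
\end{proof}

\section{Countable unions of $\bS{1}\times\bS{\xi}$ sets}

Write $\pi:=\pi_\eta$. Let $\bbX:=[\pi]$, $\bbY:=2^\omega$, $\bbO:=\{\beta\in\bbX\mid\Pi(\beta)\notin P\}$, and
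$$\bbA:=\{(\beta,\Pi(\beta))\mid\beta\in\bbX\setminus\bbO\},\qquad\bbB:=\{(\beta,\Pi(\beta))\mid\beta\in\bbO\}.$$
By Lemma \ref{open}, $\bbO$ is open. So $\bbA$ is closed, and $\bbB$ is its complement in the closed graph of $\Pi$.

\begin{lem}\label{nonsep} No $\rect$ set separates $\bbA$ from $\bbB$.
\end{lem}

\begin{proof} Apply Lemma \ref{full} with $M:=2$, $\sigma$ the identity, $Y:=2^\omega$ and $T_\alpha:=\{\alpha|n\mid n\in\omega\}$. By fullness, each $s\in G_\alpha$, and in particular $s=\emptyset$, lies on a branch $\beta\in\bbX$ whose terms are all in $G_\alpha$. Such a branch satisfies $\Pi(\beta)=\alpha$.

A separating set could be written $\bigcup_{s\in 2^{<\omega}}N^\pi_s\times D_s$, with each $D_s$ in $\bS{\xi}$. We would then have
$$P=\bigcup_{s\in 2^{<\omega}}\{\alpha\in D_s\mid s\in G_\alpha\}.$$
Indeed, if $\alpha\in P$, take a branch $\beta$ inside $G_\alpha$. Then $(\beta,\alpha)\in\bbA$, so $\alpha\in D_s$ for some term $s$ of $\beta$. Conversely, if $\alpha\in D_s$ and $s\in G_\alpha$, take a branch $\beta$ through $s$ inside $G_\alpha$. Then $(\beta,\alpha)\notin\bbB$, so $\alpha\in P$. The equality contradicts $P\notin\bS{\xi}$.
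\end{proof}

We state the other half of the dichotomy in terms of parametrizations, for use in Section 4. Their ranges need not be disjoint.

\begin{thm}\label{game} Let $X,Y$ be Polish spaces, and $\phi_0,\phi_1:\omega^\omega\to X\times Y$ be continuous. At least one of these statements is true:\smallskip

(a) some $\rect$ set separates $\phi_0[\omega^\omega]$ from $\phi_1[\omega^\omega]$,\smallskip

(b) there are continuous maps $f:\bbX\to X$, $g:\bbY\to Y$ and $w:\bbO\to\omega^\omega$ such that the point $\big(f(\beta),g(\Pi(\beta))\big)$ lies in $\phi_0[\omega^\omega]$ if $\beta\in\bbX\setminus\bbO$, and equals $\phi_1(w(\beta))$ if $\beta\in\bbO$.
\end{thm}

\begin{proof} For $s\in 2^{<\omega}$, let $\eps(s):=0$ if $[s]_\eta$ meets $P$, and $\eps(s):=1$ otherwise. Then $\eps(\pi(s))\leq\eps(s)$ for $s\neq\emptyset$. Also $\eps(\emptyset)=0$, since $\bbA\neq\emptyset$ by Lemma \ref{nonsep}. For $\beta\in\bbX$, Lemma \ref{open} shows that the eventual value of $\eps(\beta(k))$ is $1$ exactly when $\beta\in\bbO$.

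Fix complete compatible metrics on $X$ and $Y$, and countable bases $\cal U$ and $\cal V$ of these spaces. Let $M:={\cal U}\times{\cal V}\times\omega^{<\omega}$. Two players, Builder and Challenger, play $\omega$ rounds. In each round, $s$ being the sequence of bits played so far, Builder plays $(U_s,V_s,w_s)\in M$, and then Challenger plays a bit. Builder wins if all her moves obey the following rules:\medskip

(1) $\mathrm{diam}(U_s),\mathrm{diam}(V_s)\leq 2^{-|s|}$, and $|w_s|=|s|$,\smallskip

(2) $\phi_{\eps(s)}(z)\in U_s\times V_s$ for some $z\in\omega^\omega$ extending $w_s$,\smallskip

(3) $\overline{U_s}\subseteq U_{\pi(s)}$ and $\overline{V_s}\subseteq V_{\pi_0(s)}$, if $s\neq\emptyset$,\smallskip

(4) $w_{\pi(s)}\subseteq w_s$, if $s\neq\emptyset$ and $\eps(\pi(s))=\eps(s)$.\medskip

\noindent The game is closed for Builder, so one of the players has a winning strategy.\medskip

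\noindent{\bf Case 1.} Builder has a winning strategy.\medskip

It provides triples $(U_s,V_s,w_s)$ satisfying (1)-(4) for all $s\in 2^{<\omega}$. By (1)-(3), the formulas
$$\{f(\beta)\}:=\bigcap_k U_{\beta(k)},\qquad\{g(\alpha)\}:=\bigcap_n V_{\alpha|n}$$
define continuous maps on $\bbX$ and $\bbY$. Let $\beta\in\bbX$, let $e$ be the eventual value of $\eps(\beta(k))$, and let $j$ be least with $\eps(\beta(j))=e$. By (1) and (4), $w(\beta):=\bigcup_{k\geq j}w_{\beta(k)}$ is in $\omega^\omega$. For $k\geq j$, (2) gives $z_k\supseteq w_{\beta(k)}$ with $\phi_e(z_k)\in U_{\beta(k)}\times V_{\beta(k)}$. As $z_k$ tends to $w(\beta)$, we get
$$\phi_e(w(\beta))=\big(f(\beta),g(\Pi(\beta))\big).$$
On $\bbO$ the index $j$ is locally constant, so $w$ is continuous there. Thus (b) holds.\medskip

\noindent{\bf Case 2.} Challenger has a winning strategy.\medskip

For $p\in M^{<\omega}$, let $\sigma(p)\in 2^{|p|}$ be the sequence of his replies to the moves $p$. We lift $\pi$ to $M^{<\omega}$ as in Section 2.2, and set $\eps(p):=\eps(\sigma(p))$. Let $T_y$ be the tree of all $p$ such that each move $(U,V,w)$ in $p$ obeys the rules against this strategy and satisfies $y\in V$. Since the strategy is winning, $T_y$ has no infinite branch. Each set $\{y\mid p\in T_y\}$ is open, so Lemma \ref{full} provides $\eta$-full sets $G_y\subseteq T_y$.

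For $p\neq\emptyset$, let $(U^p,V^p,w^p):=p(|\pi(p)|)$ be the move that Builder made at position $\pi(p)$. Call $p$ a {\bf switch} if $\eps(\pi(p))=0$ and $\eps(p)=1$. We show that the $\rect$ set
$$C:=\bigcup_{p\text{ a switch}}U^p\times\{y\in Y\mid p\in G_y\}$$
witnesses (a).\medskip

\noindent{\bf Claim.} {\it Let $e\in 2$, $z\in\omega^\omega$, $(x,y):=\phi_e(z)$, and $p_0\in G_y$ with $\eps(p_0)=e$. Assume that $p_0$ is empty, or is a switch with $x\in U^{p_0}$. Then there is a nonempty $q\in G_y$ with $x\in U^q$ and $\eps(\pi(q))=e\neq\eps(q)$.}\medskip

Suppose not. We construct $p_0\subsetneq p_1\subsetneq\cdots$ in $G_y$ such that $\eps(p_i)=e$ and, for $i>0$, $x\in U^{p_i}$ and $w^{p_i}\subseteq z$. At position $p_i$, let Builder play $m:=(U,V,z|n)$, where $n:=|p_i|$ and $U,V$ are small basic neighborhoods of $x,y$. Rules (1) and (2) hold. So does (3) if $U,V$ are small enough: when $p_i\neq\emptyset$, we have $x\in U^{p_i}$, and $y$ lies in the last open subset of $Y$ played. Rule (4) is vacuous if $i=0$, and follows from $w^{p_i}\subseteq z$ if $i>0$. Thus $p_im\in T_y$.

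Fullness gives $p_{i+1}\in G_y$ extending $p_im$ with $\pi(p_{i+1})=p_i$. Then $U^{p_{i+1}}=U$ contains $x$, and $w^{p_{i+1}}=z|n$. Moreover $\eps(p_{i+1})=e$, for otherwise we could take $q:=p_{i+1}$. The construction yields an infinite branch of $T_y$, which is impossible.\hfill$\diamond$\medskip

If $(x,y)\in\phi_0[\omega^\omega]$, apply the claim with $e=0$ and $p_0=\emptyset$. The resulting $q$ is a switch, so $(x,y)\in C$. If $(x,y)\in\phi_1[\omega^\omega]\cap C$, apply it with $e=1$ and a switch $p_0$ witnessing that $(x,y)\in C$. We get $\eps(\pi(q))=1$ and $\eps(q)=0$, contradicting $\eps(\pi(q))\leq\eps(q)$. Thus (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] The preimage of a $\rect$ set under a product of two continuous maps is a $\rect$ set. So (a) and (b) exclude each other, by Lemma \ref{nonsep}. If $A$ or $B$ is empty, then (a) holds. Otherwise, apply Theorem \ref{game} to continuous maps $\phi_0,\phi_1$ with ranges $A,B$.
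\end{proof}

\section{$\bP{1}\times\bP{\xi}$ sets}

We keep the notation of Section 3. Let $\bbX':=\bbX\oplus\bbO$, $\bbY':=\bbY\oplus\bbO$, and
$$\begin{array}{l}
\bbA':=\big\{\big((0,\beta),(1,\beta)\big)\mid\beta\in\bbO\big\}\cup\big\{\big((1,\beta),(0,\Pi(\beta))\big)\mid\beta\in\bbO\big\},\\[4pt]
\bbB':=\big\{\big((0,\beta),(0,\Pi(\beta))\big)\mid\beta\in\bbX\setminus\bbO\big\}.
\end{array}$$
As $\bbO$ is open, these two spaces are zero-dimensional and Polish, and these two disjoint sets are closed.

\begin{lem}\label{nonsep2} No $\bP{1}\times\bP{\xi}$ set separates $\bbA'$ from $\bbB'$.
\end{lem}

\begin{proof} Suppose that $F\times H$ does. Then $\{(\beta,\alpha)\in\bbX\times\bbY\mid(0,\beta)\notin F\mbox{ or }(0,\alpha)\notin H\}$ is a union of two $\bS{1}\times\bS{\xi}$ sets. It contains $\bbA$ because $F\times H$ misses $\bbB'$, and it misses $\bbB$ because $F\times H$ contains $\bbA'$. This contradicts Lemma \ref{nonsep}.
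\end{proof}

\begin{proof}[Proof of Theorem \ref{second}] By Lemma \ref{nonsep2}, (a) and (b) exclude each other. Suppose that (a) fails, so that $A$ and $B$ are nonempty. Let $R:=\proj_X[A]\times\proj_Y[A]$.

We first check that no $\rect$ set $\bigcup_n U_n\times D_n$ separates $B$ from $R$. Otherwise, for each $n$, either $U_n$ misses $\proj_X[A]$ or $D_n$ misses $\proj_Y[A]$. Let $U$ be the union of the $U_n$ missing $\proj_X[A]$, and $D$ be the union of the $D_n$ missing $\proj_Y[A]$. Then $(\neg U)\times(\neg D)$ separates $A$ from $B$, contrary to our assumption.

Let $\phi_0:\omega^\omega\to B$ and $a=(a_X,a_Y):\omega^\omega\to A$ be continuous surjections. Identify $\omega^\omega$ with its square, and set $\phi_1(z,z'):=(a_X(z),a_Y(z'))$, so that $\phi_1$ has range $R$. Theorem \ref{game} provides $f$, $g$ and $w=(u,v)$. For $\beta\in\bbO$, we have $f(\beta)=a_X(u(\beta))$ and $g(\Pi(\beta))=a_Y(v(\beta))$. Define continuous maps on $\bbX'$ and $\bbY'$ by
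$$\begin{array}{ll}
f'(0,\beta):=f(\beta),\qquad&f'(1,\beta):=a_X(v(\beta)),\\[2pt]
g'(0,\alpha):=g(\alpha),&g'(1,\beta):=a_Y(u(\beta)).
\end{array}$$
Then $f'\times g'$ sends the two points of $\bbA'$ associated with $\beta\in\bbO$ to $a(u(\beta))$ and $a(v(\beta))$, which are in $A$. It sends $\bbB'$ into $\phi_0[\omega^\omega]=B$. Thus (b) holds.
\end{proof}

\section{References}

\noindent [D-G-HT-T]\ \ A. Day, N. Greenberg, M. Harrison-Trainor and D. Turetsky, Iterated priority arguments in descriptive set theory, {\it Bull. Symbolic Logic} 30 (2024); arXiv:2211.07958

\noindent [D-SR]\ \ G. Debs and J. Saint Raymond, Borel liftings of Borel sets: some decidable and undecidable statements, {\it Mem. Amer. Math. Soc.} 187, 876 (2007)

\noindent [De]\ \ J. C. E. Dekker, A theorem on hypersimple sets, {\it Proc. Amer. Math. Soc.} 5 (1954), 791-796

\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, preprint (2026), arXiv:2604.05554

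\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [L1]\ \ D. Lecomte, On minimal non potentially closed subsets of the plane, {\it Topology Appl.} 154, 1 (2007), 241-262

\noindent [L2]\ \ D. Lecomte, A separation result for countable unions of Borel rectangles, {\it J. Symbolic Logic} 84, 2 (2019), 517-532; arXiv:1708.00642

\noindent [L-Z]\ \ D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels, {\it Trans. Amer. Math. Soc.} 366, 5 (2014), 2345-2373

\noindent [Lo]\ \ A. Louveau, A separation theorem for ${\it\Sigma}^1_1$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363-378

\noindent [Lo-SR]\ \ A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431-467

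\noindent [Ma]\ \ D. A. Martin, A purely inductive proof of Borel determinacy, {\it Proc. Sympos. Pure Math.} 42 (1985), 303-308

\noindent [Mo]\ \ A. Montalb\'an, Priority arguments via true stages, {\it J. Symbolic Logic} 79 (2014), 1315-1335

\noindent [Za]\ \ R. Zamora, Separation of analytic sets by rectangles of low complexity, {\it Topology Appl.} 182 (2015), 77-97

\end{document}
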